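# Shifted key and Lascoux positivity for orthogonal and symplectic orbit closures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the three positivity conjectures of Marberg and Scrimshaw. Symplectic and orthogonal Schubert polynomials are nonnegative sums of $P$- and $Q$-key polynomials, and symplectic Grothendieck polynomials are nonnegative sums of $P$-Lascoux polynomials. The conjectured multiplicity-freeness of the symplectic expansions is false. The method also proves the Lascoux positivity conjectures of Setiabrata and St. Dizier, and gives a two-sided Lascoux expansion of double Grothendieck polynomials.

## 1. Introduction

Schubert polynomials are nonnegative sums of key polynomials [LS, RS]. Assaf [A] made this explicit by generalizing Edelman–Greene insertion. Shimozono and Yu [SY] proved the $K$-theoretic version, conjectured by Reiner and Yong. These results concern Borel orbits on the flag variety.

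The orthogonal and symplectic groups also have finitely many orbits there. Wyser and Yong [WY] found polynomials $\mathfrak S^{\rm O}_z$, $\mathfrak S^{\rm Sp}_z$ and $\mathfrak G^{\rm Sp}_z$ representing the orbit closures in cohomology and $K$-theory. Marberg and Scrimshaw [MS1] introduced shifted key and Lascoux polynomials and conjectured the corresponding positive expansions.

Positivity was known in the symmetric-function limit [HMP] and in special cases [MS1, MS2]. The $K$-theoretic conjecture is still listed as open in [HW]. One obstacle is that shifted key polynomials are linearly dependent, so there are no canonical coefficients to compute.

### Definitions

Put $x\oplus y=x+y+\beta xy$ and
$$\partial_if=\frac{(1+\beta x_{i+1})f-(1+\beta x_i)s_if}{x_i-x_{i+1}},\qquad \pi_if=\partial_i(x_if).$$
Both families satisfy the braid relations, so $\pi_v$ is defined for every permutation $v$. We treat two cases together.

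* **(Sp)** $\beta$ is an indeterminate, $z\in S_N$ is a fixed-point-free involution, and a *pair* is $(i,j)$ with $1\le i<j$. Put $G_z=\mathfrak G_z^{\rm Sp}$. Setting $\beta=0$ gives $\mathfrak S_z^{\rm Sp}$.
* **(O)** $\beta=0$, $z\in S_N$ is any involution, and a *pair* is $(i,j)$ with $1\le i\le j$. Put $G_z=2^{-\mathrm{cyc}(z)}\mathfrak S_z^{\rm O}$, where $\mathrm{cyc}(z)$ counts 2-cycles.

A *shape* $\Gamma$ is a finite order ideal of pairs in the componentwise order. We view it as a graph, in which the pairs $(i,i)$ are loops. Its row lengths form a strict partition $\mu$. Put
$$D_\Gamma=\prod_{(i,i)\in\Gamma}x_i\prod_{(i,j)\in\Gamma,\ i<j}(x_i\oplus x_j).$$
In case (Sp), the $\pi_vD_\Gamma$ are the *$P$-Lascoux polynomials*, and at $\beta=0$ they are the *$P$-key polynomials*. In case (O), the $2^{\#\text{loops}}\pi_vD_\Gamma$ are the *$Q$-key polynomials*. The ordinary *Lascoux polynomials* are $L_{v\lambda}=\pi_vx^\lambda$, with $\lambda$ weakly decreasing.

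### Results

**Theorem A.**
1. Every $\mathfrak G^{\rm Sp}_z$ is an $\mathbb N[\beta]$-linear combination of $P$-Lascoux polynomials.
2. Every $\mathfrak S^{\rm Sp}_z$ is an $\mathbb N$-linear combination of $P$-key polynomials.
3. Every $\mathfrak S^{\rm O}_z$ is an $\mathbb N$-linear combination of $Q$-key polynomials.

**Theorem B.** For $\alpha\in\mathbb N^n$ and $0\le i\le n$, both
$$x_1\cdots x_i\,L_\alpha\qquad\text{and}\qquad x_1\cdots x_i(1+\beta x_{i+1})\cdots(1+\beta x_n)\,L_\alpha$$
are $\mathbb N[\beta]$-linear combinations of Lascoux polynomials.

At $\beta=0$ this follows from the excellent filtration theorem of Polo and Mathieu [Mat]. The second assertion is the product conjecture of Setiabrata and St. Dizier [SS]. They showed that it implies their main conjecture, in particular that $x_1^n\cdots x_n^n\,\mathfrak S_w(x_n^{-1},\dots,x_1^{-1};1,\dots,1)$ is graded Lascoux positive for all $w\in S_n$. They had proved this for vexillary $w$, using [OY].

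**Theorem C.** Every double Grothendieck polynomial $\mathfrak G_w(x;y)$ is an $\mathbb N[\beta]$-linear combination of polynomials $\pi_v^x\pi_{v'}^y\prod_{(i,j)\in\lambda}(x_i\oplus y_j)$, with $\lambda$ a partition.

Setting $y=0$ recovers the positivity statement of [SY]. Finally, [MS1] also conjectured that the symplectic expansions can be chosen multiplicity-free.

**Theorem D.** For every $M$ there is a $z$ such that every nonnegative $P$-key expansion of $\mathfrak S^{\rm Sp}_z$ has a coefficient larger than $M$. The same holds for $P$-Lascoux expansions of $\mathfrak G_z^{\rm Sp}$ at $\beta=1$.

Our proofs are recursive and use no insertion algorithm. We do not give a closed tableau formula, and we do not address the crystal refinement proposed in [MS2].

We build $z$ one cycle at a time, in the spirit of Magyar's orthodontia [Mag]. This requires moving a run $\partial_m\cdots\partial_n$ past an arbitrary $\pi_w$, which is done in §3. In $K$-theory negative terms then appear. The main technical result, Theorem 6, shows that they always cancel.

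## 2. Operators

We work with Laurent polynomials in $x_1,\dots,x_{n+1}$, whose coefficients may involve other variables. For a set $S$ of indices, $\partial_S$, $\pi_S$, $x_S$, etc. denote products with indices increasing from left to right. Let $\mathcal H$ and $\mathcal H^+$ be the $\mathbb Z[\beta]$-span and the $\mathbb N[\beta]$-span of the $\pi_v$, $v\in S_{n+1}$. Both are closed under multiplication, since $\pi_i^2=\pi_i$.

Put $u_i=\partial_i+\beta$, and call $f$ *$i$-symmetric* if $s_if=f$. Direct calculation gives
$$u_if=\frac{(1+\beta x_i)(f-s_if)}{x_i-x_{i+1}},\qquad \pi_i=1+x_{i+1}u_i,\qquad \partial_i(x_i\oplus y)=1,\qquad \pi_S=\partial_Sx_S .$$
Thus $f$ is $i$-symmetric iff $\partial_if=-\beta f$ iff $\pi_if=f$. The image of $\partial_i$ is $i$-symmetric, and $\partial_i$ commutes with multiplication by $i$-symmetric functions. We need three relations:
$$\partial_{i+1}\pi_i=\partial_{i+1}+\pi_{i+1}u_i,\tag{1}$$
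$$\partial_i\partial_{i+1}\pi_i=\pi_{i+1}\partial_i\partial_{i+1},\tag{2}$$
$$\partial_{i+1}\pi_i\pi_{i+1}=\pi_i\pi_{i+1}\partial_i.\tag{3}$$
Relation (1) follows from the formula for $\pi_i$; compare [BMP, Lemma 5.9] for $\beta=0$. By the braid relation the left side of (2) is $\partial_{i+1}\pi_i\partial_{i+1}$, and (1) then gives (2). Both sides of (3) equal $\partial_i\partial_{i+1}\partial_ix_ix_{i+1}$. Relation (3) implies $\partial_t\pi_{[a,b]}=\pi_{[a,b]}\partial_{t-1}$ for $a<t\le b$.

Lascoux polynomials form a $\mathbb Z[\beta]$-basis of the polynomial ring [MS1, Prop. 3.5]. Multiplying by powers of $x_{[1,n+1]}$ shows that the $L_\eta$, $\eta\in\mathbb Z^{n+1}$, form a basis of the Laurent ring. We have
$$\pi_iL_\eta=L_{s_i\eta}\ \text{ if }\eta_i>\eta_{i+1},\qquad \pi_iL_\eta=L_\eta\ \text{ otherwise}.\tag{4}$$

Let $\eta^+$ be the decreasing rearrangement of $\eta$, and let $v_\eta$ be the longest permutation with $\eta=v_\eta\eta^+$. Put $I(v)=\{(p,q):p<q,\ v^{-1}(p)>v^{-1}(q)\}$. Then
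$$I(v_\eta)=\{(p,q):p<q,\ \eta_p\le\eta_q\}.$$

**Lemma 1.**
1. The image of $\pi_v$ is spanned by the $L_\eta$ with $\eta_p\le\eta_q$ for all $(p,q)\in I(v)$.
2. If $H\in\mathcal H$ and $HL_\eta=0$, then $H\pi_{v_\eta}=0$.
3. $\partial_jL_\eta$ is a combination of $L_\theta$ with $\theta^+\le\eta^+$ componentwise.

*Proof.* If $\pi_vL_\eta=L_\theta$, then $\pi_v\pi_{v_\eta}=\pi_{v_\theta}$, because Demazure multiplication on the left preserves longest coset representatives. With linear independence this gives part 2. It also gives part 1, since $I(v)\subseteq I(v')$ exactly when some reduced word for $v'$ begins with one for $v$.

For part 3 use $\partial_j=\pi_jx_j^{-1}$ and
$$x_{i+1}^{-1}\pi_i=\pi_ix_i^{-1}+x_{i+1}^{-1}+\beta,\qquad x_i^{-1}\pi_i=(\pi_i-1)x_{i+1}^{-1}-\beta .$$
With $\lambda=\eta^+$, these place $\partial_jL_\eta$ in $\mathcal Hx^\lambda+\sum_l\mathcal Hx_l^{-1}x^\lambda$. If $\lambda_l=\lambda_{l+1}$, then $x^\lambda=\pi_lx^\lambda$, and the second relation replaces $l$ by $l+1$. So only indices $l$ with $\lambda-e_l$ weakly decreasing are needed. ∎

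## 3. Moving a run of divided differences

**Lemma 2.** For $2\le i\le k+1$,
$$\partial_{[i,k]}\pi_{[i-1,k-1]}=\sum_{j=i-1}^k\pi_{[i,k]\setminus\{j+1\}}\;u_{[i-1,j-1]}\;\partial_{[j+1,k]}.$$

*Proof.* Call the left side $V_i$, so $V_{k+1}=1$. By (1) and (2),
$$V_i=\partial_i\pi_{i-1}V_{i+1}=\pi_{[i+1,k]}\partial_{[i,k]}+\pi_iu_{i-1}V_{i+1}.$$
Induct downward on $i$. ∎

Fix $J\subseteq[1,n-1]$. Joining $j$ to $j+1$ for $j\in J$ divides $[1,n+1]$ into *blocks*. Call $S\subseteq[1,n]$ *adapted* if it meets each block in a final segment, possibly empty.

**Proposition 3.** Let $w\in S_n$ and $1\le m\le n+1$. There are $B_S\in\mathcal H^+$, indexed by the adapted sets with $|S|\le n+1-m$, such that
$$\partial_{[m,n]}\pi_wf=\sum_SB_S\,\partial_Sf$$
for every rational function $f$ that is $j$-symmetric for all $j\in J$.

*Proof.* Call a triple $(w,m,S)$ with $S\subseteq[m,n]$ *admissible* if:

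* (a) $w$ increases on each block;
* (b) the values $m,\dots,n+1$ occur from left to right in $w$;
* (c) if $t\in S$ and $t+1\notin S$, then the values $t,t+1$ occur in different blocks of $w$.

We may assume that $(w,m,[m,n])$ is admissible. Indeed, a right factor $\pi_j$ with $j\in J$ fixes $f$, and a left factor $\pi_t$ with $m\le t<n$ passes through $\partial_{[m,n]}$ by (2). Condition (c) holds because $\{n+1\}$ is a block.

We show, by induction on $\ell(w)$, that for each admissible triple $\partial_S\pi_wf$ is an $\mathcal H^+$-combination of terms $\partial_{S'}f$ with $S'$ adapted and $|S'|\le|S|$.

Let $k$ be the largest non-fixed point of $w$, or $0$ if there is none. If $k<m$, then $\partial_S$ commutes with $\pi_w$, and $S$ is adapted by (c). So let $k\ge m$. By (b), $a:=w(k)<m$.

Write $\pi_w=\pi_{[a,k-1]}\pi_{w'}$. Here $w'\in S_{k-1}$ is obtained by lowering the values $a+1,\dots,k$ by one and putting $k$ in position $k$. It is shorter than $w$, and satisfies (a) and (b) with $m-1$ in place of $m$. Put $F=\pi_{w'}f$. If the values $t,t+1$ lie in one block of $w'$, then $\pi_t\pi_{w'}=\pi_{w'}\pi_p$ for some $p\in J$, so $F$ is $t$-symmetric.

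Decompose $S=S_0\sqcup[i,k]\sqcup S_1$, where $m\le i\le k+1$, $S_0\subseteq[m,i-2]$ and $S_1\subseteq[k+1,n]$.

*Case 1: $k\in S\cap J$ and $k+1\notin S$.* Then $F=\pi_kF$, and (3) gives
$$\partial_S\pi_wf=\partial_S\pi_{[a,k]}F=\pi_{[a,k]}\partial_{S'}F,\qquad S'=(S_0-1)\cup[i-1,k-1]\cup S_1 .$$
The triple $(w',m-1,S')$ is admissible. Condition (c) is inherited except at $t=k-1$. There it holds because, by (a), the value $k$ of $w$ is not in the block containing position $k$.

*Case 2: otherwise.* By (3) and Lemma 2, $\partial_S\pi_wf$ is an $\mathcal H^+$-combination of the terms
$$\partial_{S_0-1}\;u_{[i-1,j-1]}\;\partial_{[j+1,k]}\,\partial_{S_1}F .$$
Expand the factors $u_t=\partial_t+\beta$ from right to left. Suppose we reach $u_t$ in a term with no factor $\partial_{t+1}$, and the values $t,t+1$ lie in one block of $w'$. Then $u_t$ acts on a $t$-symmetric function, so we discard that term.

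What remains is an $\mathbb N[\beta]$-combination of terms $\partial_{S'}F$ with $|S'|\le|S|$, in which (c) holds for $t\in[i-1,j-1]$. It holds at $t=k$ because we are not in Case 1. Elsewhere it is inherited or vacuous. So each $(w',m-1,S')$ is admissible.

In both cases the induction hypothesis finishes the proof. ∎

**Corollary 4.** If $\alpha_1,\dots,\alpha_n>0=\alpha_{n+1}$, then $\partial_{[m,n]}L_\alpha$ is an $\mathbb N[\beta]$-combination of Lascoux polynomials.

*Proof.* Take $f=x^\lambda$ with $\lambda=\alpha^+$, and $J=\{j:\lambda_j=\lambda_{j+1}\}$. For adapted $S$ the monomial $x^\lambda/x_S$ has weakly decreasing exponents, and $\partial_Sx^\lambda=\pi_S(x^\lambda/x_S)$. ∎

**Proof of Theorem B.** Put $m=i+1$. For $\eta\in\mathbb N^n$, the operator $\pi_{[m,n]}$ sends $L_\eta$ to the Lascoux polynomial whose index has a zero inserted in position $m$. This is injective on the basis, so it suffices to prove positivity after applying $\pi_{[m,n]}$.

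Write $x_{[1,n]}L_\alpha=\pi_wx^\lambda$. The first product becomes $\partial_{[m,n]}\pi_wx^\lambda$, and Corollary 4 applies.

For the second, put $t_j=x_j/(1+\beta x_j)$. One checks that
$$\pi_jf=\frac{t_jf-t_{j+1}s_jf}{t_j-t_{j+1}},$$
so $\pi_j$ is the $\beta=0$ operator in the variables $t$. Proposition 3 at $\beta=0$, in these variables, gives
$$\pi_{[m,n]}\bigl(t_{[m,n]}^{-1}\pi_wx^\lambda\bigr)=\sum_{S\text{ adapted}}B_S\,\pi_S\Bigl(\frac{x^\lambda}{x_S}\prod_{j\in S}(1+\beta x_j)\Bigr).$$
The left side is $\pi_{[m,n]}$ applied to the second product. If $S$ meets a block in $[a,b]$, then $x^\lambda/x_S$ is symmetric in $x_a,\dots,x_b$, and
$$\prod_{j=a}^b(1+\beta x_j)=1+\beta\,\pi_{b-1}\cdots\pi_a(x_a).$$
Deleting $a$ from $S$ leaves an adapted set. So each summand is an $\mathcal H^+$-combination of monomials $x^\lambda/x_{S'}$ with $S'$ adapted. ∎

## 4. Cancelling the negative terms

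Proposition 3 is not enough in $K$-theory, because $\partial_t$ multiplies a $t$-symmetric function by $-\beta$.

**Definition 5.** A set $T\subseteq[1,n]$ is *reduced for* a polynomial $G$ if, for each $t\in T$, the polynomial $\partial_{T\cap[t+1,n]}G$ is not $t$-symmetric.

**Theorem 6.** Let $G$ be any polynomial for which $[1,n]$ is reduced. For $w\in S_n$ and $1\le m\le n+1$,
$$\partial_{[m,n]}\pi_wG\in\sum_T\mathcal H^+\,\partial_TG,$$
where $T$ runs over the sets reduced for $G$ with $|T|\le n+1-m$.

The idea is to find, for each $T$, an ordinary Lascoux polynomial on which exactly the same cancellations occur.

*Proof.* **Step 1: grouping terms.** Proposition 3 with $J=\varnothing$ gives an operator identity $\partial_{[m,n]}\pi_w=\sum_SB_S\partial_S$. For reduced $T$, let
$$U(T)=\{t\in[1,n]\setminus T:\ \partial_{T\cap[t+1,n]}G\text{ is $t$-symmetric}\}.$$
Reading a set $S$ in decreasing order shows that there is a unique reduced $T$ with $T\subseteq S\subseteq T\cup U(T)$, and that $\partial_SG=(-\beta)^{|S\setminus T|}\partial_TG$. Hence
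$$\partial_{[m,n]}\pi_wG=\sum_TA_T\,\partial_TG,\qquad A_T=\sum_{T\subseteq S\subseteq T\cup U(T)}(-\beta)^{|S\setminus T|}B_S .$$
We have $A_T=0$ if $|T|>n+1-m$. Fix $T$ and put $U=U(T)$. We will find $A'\in\mathcal H^+$ with $A_T\partial_TG=A'\partial_TG$.

**Step 2: a test polynomial.** Call the elements of $[1,n]\setminus(T\cup U)$ *cuts*. Divide $[1,n+1]$ into *segments* by breaking after each cut. Since $[1,n]$ is reduced, the largest element of $[1,n]\setminus T$, if there is one, is a cut. So the last segment lies in $T\cup\{n+1\}$.

Choose $\alpha\in\mathbb N^{n+1}$ as follows.

* In each segment, all positions outside $T$ carry one value, its *base*. The last base is $0$.
* In each segment, the entries at positions of $T$ decrease in steps of at least $2$, and exceed the base by at least $2$.
* Each base exceeds all entries of later segments by at least $2$.

Then $\alpha_1,\dots,\alpha_n>0=\alpha_{n+1}$. Define $\gamma$ by $\gamma_{t+1}=\alpha_t-1$ for $t\in T$, with the base of the segment in every other position. Let $\mathrm{pr}$ be the projection, in the Lascoux basis, onto the span of the $L_\eta$ with $\eta^+=\gamma^+$. By (4) it commutes with $\mathcal H$. We claim that
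$$\mathrm{pr}(\partial_SL_\alpha)=\begin{cases}(-\beta)^{|S\setminus T|}L_\gamma&\text{if }T\subseteq S\subseteq T\cup U,\\0&\text{otherwise.}\end{cases}\tag{5}$$

**Step 3: proof of (5).** Suppose that $\eta_t$ is at most every earlier entry of $\eta$ and larger than every later entry. Then $L_\eta=\pi_vx^{\eta^+}$ with $v\in S_{[1,t-1]}\times S_{[t+1,n+1]}$, and therefore
$$\partial_tL_\eta=\pi_t(x_t^{-1}L_\eta)=\pi_tL_{\eta-e_t}.\tag{6}$$

Apply the $\partial_t$, $t\in S$, to $L_\alpha$ in decreasing order of $t$. Until a cut has been applied, the polynomial reached just before $\partial_t$ is a multiple of some $L_\eta$. Here $\eta$ agrees with $\alpha$ in positions $\le t$. It arises from $\alpha$ by lowering some non-base entries by one and permuting within segments. This follows inductively from the first two cases below.

*If $t\in U$*, then $\eta_t$ is the base. So $\eta_t\le\eta_{t+1}$, and $\partial_t$ multiplies by $-\beta$.

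*If $t\in T$*, we claim that $\partial_t$ replaces $(\eta_t,\eta_{t+1})$ by $(\eta_{t+1},\eta_t-1)$. If no base entry precedes position $t$ in its segment, this is (6). Otherwise take such an entry, in position $b$, and move it to the last position $r$ of the segment. Call the result $\eta'$. By (4) and (3),
$$\partial_tL_\eta=\partial_t\pi_{[b,r-1]}L_{\eta'}=\pi_{[b,r-1]}\partial_{t-1}L_{\eta'}.$$
The claim follows by induction on the number of preceding base entries.

*If $t$ is a cut*, then (6) applies. It produces $L_\theta$, where $\theta^+_t$ is one less than the base, whereas $\gamma_t^+$ equals the base. By Lemma 1(3), the final result is killed by $\mathrm{pr}$.

Finally, suppose $S$ contains no cut. If $T\subseteq S$, the result is $(-\beta)^{|S\setminus T|}L_\gamma$. If $T\not\subseteq S$, the resulting index has a larger sum than $\gamma$. This proves (5).

By (5),
$$A_TL_\gamma=\mathrm{pr}\bigl(\partial_{[m,n]}\pi_wL_\alpha\bigr),$$
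which is Lascoux positive by Corollary 4. Every Lascoux polynomial occurring on the left has the form $\pi_vL_\gamma$. Hence $A_TL_\gamma=A'L_\gamma$ for some $A'\in\mathcal H^+$. By Lemma 1(2), $A_T-A'$ vanishes on the image of $\pi_{v_\gamma}$.

**Step 4: $\partial_TG$ lies in that image.** For $1\le t\le n+1$, put $G_t=\partial_{T\cap[t,n]}G$ and
$$I_t=\{(p,q):\ t\le p<q,\ \ p,q\text{ in one segment},\ \ p=t\text{ or }p-1\notin T\}.$$
These are the weakly increasing pairs of positions in $(\gamma_t,\dots,\gamma_{n+1})$ after its first entry is reset to the base. So $I_t=I(v_t)$ for a permutation $v_t$ of $[t,n+1]$, and $v_1=v_\gamma$. We show that $G_t\in\operatorname{im}\pi_{v_t}$ by downward induction. The case $t=n+1$ is trivial.

* If $t$ is a cut, then $G_t=G_{t+1}$ and $I_t=I_{t+1}$.
* If $t\in U$, then $G_t=G_{t+1}$ also lies in $\operatorname{im}\pi_t$. By Lemma 1(1), each $L_\eta$ occurring in it satisfies the inequalities of $I_{t+1}$ and $\eta_t\le\eta_{t+1}$. These imply the inequalities of $I_t$.
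* If $t\in T$, write $G_{t+1}=\pi_{v_{t+1}}h$. Then $G_t=\pi_{s_tv_{t+1}}(x_t^{-1}h)$, and $I(s_tv_{t+1})=\{(t,t+1)\}\cup s_tI_{t+1}=I_t$.

Thus $A_T\partial_TG=A'\partial_TG$. ∎

## 5. Dominant polynomials

Let $\Delta_N$ be the shape consisting of the pairs with $i+j\le N$. Call $i$ a *descent* of $z$ if $z(i)>z(i+1)$ and, in case (Sp), also $z(i)\ne i+1$. We use the following facts from [WY, MP].

* $G_{N\cdots21}=D_{\Delta_N}$.
* If $i$ is a descent, then $\partial_iG_z=G_{s_izs_i}$, except that $\partial_iG_z=G_{zs_i}$ when $z(i)=i+1$. If $i$ is not a descent, then $G_z$ is $i$-symmetric.
* Every $z$ is reached from $N\cdots21$ by such steps, and the unique $z$ without descents has $G_z=1$.
* $G_z$ is unchanged by appending a cycle $(N+1,N+2)$ in case (Sp), or a fixed point in case (O).

Consequently $G_z$ is homogeneous if $\deg\beta=-1$, and it is nonzero at $\beta=0$. So $G_z$ is not $i$-symmetric when $i$ is a descent.

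Put $\epsilon=1$ in case (Sp) and $\epsilon=x_1$ in case (O), and define
$$K(f)=\epsilon\prod_{j=2}^{N-1}(x_1\oplus x_j)\cdot f(x_2,\dots,x_{N-1}).$$
For $i\le N-3$, the map $K$ turns $\partial_i$ and $\pi_i$ into $\partial_{i+1}$ and $\pi_{i+1}$. Suppose $z(1)=m\ge2$, and let $z'\in S_{N-2}$ be obtained by deleting the cycle $(1,m)$. Then
$$G_z=\partial_{[m,N-1]}K(G_{z'}).\tag{7}$$
For $m=N$, this follows by descending from $N\cdots21$ in positions $2,\dots,N-1$. The operators $\partial_{N-1},\dots,\partial_m$ then move the partner of $1$ to position $m$, each acting at a descent.

Applying (7) one row at a time, and using $\partial_j(x_1\oplus x_j)=1$, shows that every $D_\Gamma$ with $\Gamma\subseteq\Delta_N$ equals some $G_y$ with $y\in S_N$. In case (O), $\mathrm{cyc}(y)$ is the number of loops of $\Gamma$.

For $f$ in $x_1,\dots,x_t$, put ${\uparrow}f=\pi_{[1,t]}f$. This does not depend on the choice of $t$. The braid relations give
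$${\uparrow\uparrow}f=\pi_{[1,t+1]}\pi_{[1,t]}f=\pi_{[2,t+1]}\pi_{[1,t]}f,\tag{8}$$
so ${\uparrow\uparrow}f$ is $1$- and $2$-symmetric.

**Lemma 7.** In case (O), $G_{1\times z}={\uparrow}G_z$. In both cases, $G_{21\times z}=\epsilon\,{\uparrow\uparrow}G_z$.

*Proof.* Induct on the degree, treating the identities in order. They are clear when $G_z=1$. Let $h$ be the difference of the two sides. By (3) we have $\partial_{i+1}{\uparrow}={\uparrow}\partial_i$. So for each $i$, either $\partial_ih=0$ or $h$ is $i$-symmetric. (For $i=1$ in the second identity in case (O), use the first identity.) The part of $h$ of lowest degree in $x$ is therefore symmetric in infinitely many variables, hence free of $x$. Since $h$ is homogeneous of positive degree, $h=0$. ∎

Combining Lemma 7 with (7) for $m=2$, every shape on $[1,t]$ satisfies
$$\partial_{[2,t+1]}\Bigl(\prod_{j=2}^{t+1}(x_1\oplus x_j)\,D_\Gamma(x_2,\dots,x_{t+1})\Bigr)=\pi_{[2,t+1]}\pi_{[1,t]}D_\Gamma .\tag{9}$$

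Now fix $m$ and put $C_n(y)=\prod_{j=m}^n(y\oplus x_j)$. Write $\partial_{y,y'}$ and $\pi_{y,y'}$ for the operators acting on a pair of variables $(y,y')$.

**Lemma 8.** For each polynomial $g$ in $x_m,\dots,x_n$ there is a unique polynomial $E_yg$, free of $x_{n+1}$, with
$$\pi_{[m,n]}E_yg=\partial_{[m,n]}\bigl(C_n(y)g\bigr).$$
It does not change when $n$ is increased, and $E_y1=1$. If $g$ is free of $y,y'$, then
$$E_y\bigl(C_n(y')g\bigr)=\pi_{y,y'}\bigl(C_n(y)\,E_{y'}g\bigr).$$

*Proof.* Uniqueness is the injectivity noted in the proof of Theorem B. Independence of $n$ follows from $\partial_j(y\oplus x_j)=1$. Both $\pi_{[m,n]}$ and $\partial_{[m,n]}$ turn $\pi_i$ into $\pi_{i+1}$ for $m\le i<n$. By the Lascoux basis, we may therefore assume that $g$ is a monomial with weakly decreasing exponents.

Let $X=[m,k-1]$ be its support. Put $Y=[k,n]$ and $Y^+=[k,n+1]$, and write $C_X,C_Y,C_{Y^+}$ for the products over these intervals. Since $\partial_YC_Y(y)=1$, we may take $E_yg=C_X(y)g/x_X$.

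Apply $\pi_{[m,n]}$ to both sides of the claimed identity. They become
$$\pi_X\bigl(h\cdot\partial_Y(C_Y(y)C_Y(y'))\bigr)\quad\text{and}\quad\pi_X\bigl(h\cdot\pi_{y,y'}\pi_YC_Y(y)\bigr),$$
where $h=C_X(y)C_X(y')g/x_X$. We show that both factors multiplying $h$ equal $\partial_{y,y'}C_{Y^+}(y)$.

For the first, evaluate $\partial_{y,y'}\partial_Y\bigl(C_{Y^+}(y)C_Y(y')\bigr)$ in the two possible orders. For the second, apply $\partial_{y,y'}$, which kills $1+\beta y$, to
$$y\,\pi_YC_Y(y)=C_{Y^+}(y)-(1+\beta y)\,x_{Y^+}.$$
This last identity is clear for $k=n+1$. It follows for smaller $k$ by induction, using $\pi_k\bigl((y\oplus x_k)x_{k+1}\bigr)=x_kx_{k+1}$. ∎

Iterating Lemma 8, for $n_1\ge\dots\ge n_s$ and $g$ in $x_m,\dots,x_{n_s}$ we get
$$E_{y_0}\Bigl(g\prod_{a=1}^sC_{n_a}(y_a)\Bigr)=\pi_{y_0,y_1}\cdots\pi_{y_{s-1},y_s}\Bigl(\prod_{a=1}^sC_{n_a}(y_{a-1})\cdot E_{y_s}g\Bigr).\tag{10}$$

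The orthogonal case needs one more identity.

**Lemma 9.** In case (O), every shape $\Gamma$ on $[1,t]$ satisfies
$$x_1\pi_{[1,t]}D_\Gamma=\sum_{(i,j)}\pi_{[1,t]\setminus\{i,j\}}D_{\Gamma\cup\{(i,j)\}},$$
where the sum is over the pairs $(i,j)\notin\Gamma$ whose addition gives a shape.

*Proof.* Put $D=D_\Gamma$. The relation $x_k\pi_k=x_k+\pi_kx_{k+1}$ turns the left side into
$$\sum_{k=1}^{t+1}\pi_{[1,t]\setminus\{k\}}(x_kD).$$
Let $[1,\lambda_k]$ be the set of neighbours of $k$. Then $\lambda$ is a self-conjugate partition. If $\lambda_{k-1}=\lambda_k$, then $D$ is $(k-1)$-symmetric. So $\pi_{k-1}(x_kD)=0$, and the $k$th term vanishes.

The remaining $k$ are the rows of the addable cells of $\lambda$. A diagonal cell gives the required term directly. Transposed cells $(i,j),(j,i)$ with $i<j$ give it together, provided that we may omit $\pi_j$ from the $i$th term and $\pi_i$ from the $j$th.

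*Omitting $\pi_j$.* We may assume $j\le t$. Write
$$D=D_1\prod_{b=j}^t\prod_{a\le\lambda_b}(x_a+x_b).$$
Here $\lambda_j=i-1$. The factor $D_1$ involves only $x_1,\dots,x_{j-1}$ and is symmetric in $x_1,\dots,x_i$. By (10) with $m=1$,
$$\pi_{[1,i-1]}(x_iD)=x_{[1,i]}\,\partial_{[1,i-1]}D=\pi_{[j,t-1]}h$$
for some $h$ free of $x_t,x_{t+1}$. By (8), $\pi_{[j+1,t]}\pi_{[j,t-1]}h$ is $j$-symmetric, as needed.

*Omitting $\pi_i$.* Write
$$D=D_2\;x_i\prod_{b=i+1}^{j-1}(x_i+x_b)\;D_3 .$$
Here $D_2$ comes from the edges meeting $[1,i-1]$ and is symmetric in $x_i,\dots,x_j$. The factor $D_3$ comes from the shape induced on $[i+1,j-1]$. Then
$$\pi_{[i+1,j-1]}(x_jD)=D_2\,x_{[i,j]}\;\partial_{[i+1,j-1]}\Bigl(\prod_{b=i+1}^{j-1}(x_i+x_b)\,D_3\Bigr),$$
which is $i$-symmetric by (9) and (8). ∎

Let $\mathcal P(N,c)$ be the $\mathbb N[\beta]$-span of the $\pi_vD_\Gamma$, where $v\in S_N$ and $\Gamma\subseteq\Delta_N$ has at most $c$ loops. It is closed under $\pi_1,\dots,\pi_{N-1}$.

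**Proposition 10.** Suppose $\Gamma\subseteq\Delta_N$ contains the whole first row of $\Delta_N$ and has at most $c$ loops. Then $\partial_{[m,N-1]}D_\Gamma\in\mathcal P(N,c)$ for $2\le m\le N$.

*Proof.* We may assume $m<N$. Let $b$ be the largest vertex below $m$ with a neighbour $\ge m$. For $a\le b$, let $n_a$ be the largest neighbour of $a$. Factor
$$D_\Gamma=D'\,\prod_{a=1}^bC_{n_a}(x_a)\;D'',$$
where $D'$ and $D''$ come from the pairs inside $[1,m-1]$ and $[m,N]$ respectively. The factor $D'$ is symmetric in $x_1,\dots,x_b$, and $n_1=N-1$. So (10) gives
$$\partial_{[m,N-1]}D_\Gamma=\pi_{[m,N-1]}\pi_{[1,b-1]}\bigl(P\cdot E_{x_b}D''\bigr),\qquad P=D'\prod_{a=2}^bC_{n_a}(x_{a-1}).$$
The polynomial $P$ is the product attached to a subshape of $\Gamma$. This finishes the proof if $D''=1$.

Otherwise $b=m-1$. Let $t$ be the largest vertex occurring in $D''$, so $t\le n_b$. Let $D^-$ be $D''$ with all indices lowered by one. By (9),
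$$E_{x_b}D''=\pi_{[m-1,t-1]}D^-.$$

In case (Sp), $P$ is symmetric in $x_{m-1},\dots,x_t$. So $P\cdot E_{x_b}D''=\pi_{[m-1,t-1]}(PD^-)$, and $PD^-$ is the product attached to a subshape of $\Gamma$.

In case (O), $P=x_{m-1}P'$ with $P'$ symmetric in $x_{m-1},\dots,x_t$. Apply Lemma 9 to $x_{m-1}\pi_{[m-1,t-1]}D^-$ and move $P'$ inside the operators. Each resulting product comes from a shape with at most $c$ loops, since one loop was removed and at most one was added. The pairs in $D^-$ have coordinate sum at most $N-2$, so the added pair has sum at most $N-1$. Hence these shapes lie in $\Delta_N$. ∎

## 6. Proofs of Theorems A and C

**Proof of Theorem A.** We show that $G_z\in\mathcal P(N,\mathrm{cyc}(z))$. We induct on $N$ and, for fixed $N$, downward on $m=z(1)$. The case $N=0$ is trivial. If $m=1$, Lemma 7 applies.

Let $m\ge2$, and expand $G_{z'}$ in (7) by induction. This writes $G_z$ as an $\mathbb N[\beta]$-combination of terms
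$$\partial_{[m,N-1]}\,\pi_wD_\Gamma ,$$
where $w$ permutes $[2,N-1]$ and $D_\Gamma=K(D_{\Gamma'})$ with $\Gamma'\subseteq\Delta_{N-2}$. We have $D_\Gamma=G_y$ for some $y\in S_N$ with $y(1)=N$ and $\mathrm{cyc}(y)\le\mathrm{cyc}(z)$.

The set $[2,N-1]$ is reduced for $G_y$, by the derivation of (7). Apply Theorem 6 in the variables $x_2,\dots,x_N$. It remains to show that $\partial_TG_y\in\mathcal P(N,\mathrm{cyc}(z))$ for every reduced $T\subseteq[2,N-1]$ with $|T|\le N-m$.

If $T=[m,N-1]$, this is Proposition 10. Otherwise let $m'\le N$ be least with $[m',N-1]\subseteq T$. Then $m'>m$. Every operator in $\partial_T$ acts at a descent, so $\partial_TG_y=G_{y'}$ with $\mathrm{cyc}(y')\le\mathrm{cyc}(y)$. The final run of $T$ moves the partner of $1$ to $m'$. The remaining indices lie in $[2,m'-2]$ and do not move it. Thus $y'(1)=m'>m$, and the downward induction applies.

Case (Sp) gives part 1, and setting $\beta=0$ gives part 2. In case (O), multiply by $2^{\mathrm{cyc}(z)}$. Every shape that occurs has at most $\mathrm{cyc}(z)$ loops, so the $Q$-key coefficients are nonnegative integers. This gives part 3. ∎

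For example, in case (O),
$$G_{21543}=x_1(x_1+x_2+x_3)(x_1+x_2+x_3+x_4)=\pi_2\pi_3\bigl(x_1(x_1+x_2)(x_1+x_3)\bigr)+\pi_2\pi_3\bigl(x_1x_2(x_1+x_2)\bigr).$$

**Proof of Theorem C.** Recall that $\mathfrak G_{N\cdots21}=\prod_{i+j\le N}(x_i\oplus y_j)$, that $\partial_i\mathfrak G_w=\mathfrak G_{ws_i}$ at descents, and that $\mathfrak G_w$ is $i$-symmetric otherwise. Suppose $w(m)=1$, and let $w'\in S_{N-1}$ be obtained by deleting that entry. The argument for (7) gives
$$\mathfrak G_w=\partial_{[m,N-1]}\Bigl(\prod_{i<N}(x_i\oplus y_1)\;\mathfrak G_{w'}(x;y_2,y_3,\dots)\Bigr).$$
In particular, for $\lambda$ inside the staircase $\{i+j\le N\}$, the product $D_\lambda=\prod_{(i,j)\in\lambda}(x_i\oplus y_j)$ is the double Grothendieck polynomial of an element of $S_N$.

Run the same induction, on $N$ and downward on $m$, using Theorem 6 in $x_1,\dots,x_N$. The operators in $y$ commute with those in $x$. The only terms not covered by the induction are $\partial_{[m,N-1]}D_\lambda$, where $m<N$ and $\lambda$ has column lengths $N-1=n_1\ge n_2\ge\cdots$.

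Let $b$ be the number of columns with $n_a\ge m$. Let $D'$ be the product over the cells in rows less than $m$. It is symmetric in $y_1,\dots,y_b$, so (10) gives
$$\partial_{[m,N-1]}D_\lambda=\pi^x_{[m,N-1]}\pi^y_{[1,b-1]}\Bigl(D'\prod_{a=2}^bC_{n_a}(y_{a-1})\Bigr).$$
The expression in parentheses is $D_\nu$ for a partition $\nu\subseteq\lambda$. ∎

## 7. Proof of Theorem D

We use two facts from [MS1].

* $P$-Lascoux polynomials are $\mathbb N[\beta]$-combinations of Lascoux polynomials, and so have nonnegative coefficients.
* If $\Gamma$ has row lengths $\mu$, then at $\beta=0$ and for large $n$, $\pi_{n\cdots21}D_\Gamma$ is the Schur $P$-polynomial $P_\mu(x_1,\dots,x_n)$.

Let $k=d(d+1)/2$ and $z=\prod_{j=1}^k(4j-3,4j-1)(4j-2,4j)\in S_{4k}$. Its descents are $2,6,\dots,4k-2$. The recurrence gives
$$\mathfrak S_z^{\rm Sp}=\prod_{j=1}^k(x_1+\dots+x_{4j-2}),$$
by the uniqueness argument in Lemma 7. Applying $\pi_{n\cdots21}$, and symmetrizing the last factor first, gives
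$$(x_1+\dots+x_n)^k=\sum_\mu g^\mu P_\mu,$$
where $g^\mu$ counts standard shifted tableaux. So every nonnegative $P$-key expansion has exactly $g^\mu$ terms of shape $\mu$, counted with multiplicity. Taking lowest-degree parts shows the same for $P$-Lascoux expansions, when $|\mu|=k$.

Take $\mu=(d,d-1,\dots,1)$. Its shifted hook lengths are less than $2d$, so the hook formula gives
$$g^\mu\ge\frac{k!}{(2d)^k}\ge\Bigl(\frac{d+1}{4e}\Bigr)^{k}.$$

The corresponding shape $\Gamma$ has vertex set $[1,d+1]$, so $\pi_vD_\Gamma$ depends only on $v(1),\dots,v(d+1)$. Let $p$ be the largest of these values. A reduced word for $v$ contains $s_{p-1}\cdots s_{d+1}$ as a subword. By (4) and the Lascoux positivity of $D_\Gamma$, the polynomial $\pi_vD_\Gamma$ involves a variable of index at least $p$. A term in a nonnegative expansion must therefore have $p\le4k$.

At most $(4k)^{d+1}$ distinct terms of shape $\mu$ are thus available. Since $g^\mu/(4k)^{d+1}\to\infty$, some coefficient exceeds $M$ when $d$ is large. ∎

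## References

* [A] S. Assaf, *A generalization of Edelman–Greene insertion for Schubert polynomials*, Algebr. Comb. 4 (2021).
* [BMP] J. Blasiak, J. Morse, A. Pun, *Demazure crystals and the Schur positivity of Catalan functions*, arXiv:2007.04952.
* [HMP] Z. Hamaker, E. Marberg, B. Pawlowski, *Schur $P$-positivity and involution Stanley symmetric functions*, IMRN (2019); *Fixed-point-free involutions and Schur $P$-positivity*, J. Comb. 11 (2020).
* [HW] Z. Hamaker, A. Weigandt, *Symplectic bumpless pipe dreams*, arXiv:2611.34697.
* [LS] A. Lascoux, M.-P. Schützenberger, *Keys & standard bases*, in Invariant Theory and Tableaux, Springer, 1990.
* [Mag] P. Magyar, *Schubert polynomials and Bott–Samelson varieties*, Comment. Math. Helv. 73 (1998).
* [Mat] O. Mathieu, *Filtrations of $B$-modules*, Duke Math. J. 59 (1989).
* [MP] E. Marberg, B. Pawlowski, *$K$-theory formulas for orthogonal and symplectic orbit closures*, arXiv:1906.00907; *On some properties of symplectic Grothendieck polynomials*, arXiv:1906.01286.
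* [MS1] E. Marberg, T. Scrimshaw, *Key and Lascoux polynomials for symmetric orbit closures*, arXiv:2302.04226.
* [MS2] E. Marberg, T. Scrimshaw, *Crystals for shifted key polynomials*, arXiv:2306.00336.
* [OY] G. Orelowitz, T. Yu, *Lascoux expansion of the product of a Lascoux and a stable Grothendieck*, arXiv:2312.01647.
* [RS] V. Reiner, M. Shimozono, *Key polynomials and a flagged Littlewood–Richardson rule*, J. Combin. Theory Ser. A 70 (1995).
* [SS] L. Setiabrata, A. St. Dizier, *Double orthodontia formulas and Lascoux positivity*, arXiv:2410.08038.
* [SY] M. Shimozono, T. Yu, *Grothendieck-to-Lascoux expansions*, Trans. Amer. Math. Soc. 376 (2023).
* [WY] B. Wyser, A. Yong, *Polynomials for symmetric orbit closures in the flag variety*, Transform. Groups 22 (2017).
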